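\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vl}{\vec{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[A short proof of the analyticity of the self-energy]
{A short proof of the analyticity of the self-energy of a moving atom
coupled to photons}
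\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a neutral two-level atom that moves freely and interacts with
the quantized electric field through its dipole moment. Faupin, Fr\"ohlich
and Schubnel showed by spectral renormalization that, at weak coupling, its
ground state energy and ground state projection are real analytic in the
total momentum. We derive their theorem, with an explicit bound on the
coupling constant, from one application of the contraction principle to a
cubic equation in a Banach algebra that contains the Fock space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main result}

The energy of a dressed atom of momentum $\vp$ is an eigenvalue at the edge
of a continuous spectrum, because photons have no mass. Its analyticity in
$\vp$ is therefore not a consequence of the perturbation theory of isolated
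eigenvalues. The aim of this paper is to give an elementary proof of this
property for the model introduced in \cite{FFS}.

\subsubsection{The fiber Hamiltonian}
A photon is labelled by
$\uk=(\vk,\lambda)\in\uR^3:=\R^3\times\{1,2\}$, and $\int d\uk$ includes the
sum over $\lambda$. At fixed total momentum, the state space is
\[
\cH:=\C^2\otimes\mathcal{F}_+(L^2(\uR^3)),
\]
where $\mathcal{F}_+$ is the symmetric Fock space. We write $b(\uk)$,
$b^*(\uk)$ for the annihilation and creation operators, and
\[
H_f:=\int|\vk|\,b^*(\uk)b(\uk)\,d\uk,\qquad
\vec P_f=(P_1,P_2,P_3):=\int\vk\,b^*(\uk)b(\uk)\,d\uk .
\]
Let $(\up,\dn)$ be the standard basis of $\C^2$, let $P_\up$ be the orthogonal
projection onto $\up$, and let $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the
Pauli matrices. Given a mass $m>0$, an excitation energy $\omega_0>0$ and a
coupling constant $\lambda_0\ge0$, the Hamiltonian at total momentum
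$\vp\in\R^3$ is
\begin{align}
H(\vp)&:=\frac{(\vp-\vec P_f)^2}{2m}+\omega_0P_\up+H_f+\lambda_0H_I,
\label{Hp}\\
H_I&:=i\int_{|\vk|\le1}|\vk|^{1/2}\,\vec\epsilon(\uk)\cdot\vec\sigma\,
\big(b(\uk)-b^*(\uk)\big)\,d\uk . \label{HI}
\end{align}
The polarization vectors $\vec\epsilon(\uk)$ are real unit vectors. Since
$H_I$ is bounded relative to $H_f^{1/2}$, the Kato--Rellich theorem shows
that $H(\vp)$ is self-adjoint on $D:=D(H_f+\vec P_f^2)$. This is the only
property of $H(\vp)$ that we take for granted. We set
\[
E(\vp):=\inf\sigma(H(\vp)).
\]

The analyticity of $E(\vp)$ and of its eigenprojection was established in
\cite{FFS} by means of the spectral renormalization group. A second proof,
by Ballesteros, Faupin, Fr\"ohlich and Schubnel \cite{BFFS}, replaces the
renormalization map by an induction over an infinite sequence of
Feshbach--Schur maps, and also covers resonances. For atoms with static
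nuclei and for the spin-boson model, analyticity in a parameter is obtained
by renormalization in \cite{GH,HH}; see also \cite{HL}. Another approach
combines path integrals with cluster expansions. It gives the analyticity
of the ground state energy of the spin-boson model \cite{A} and of the
Nelson model \cite{AH}.

We prove the following statement, which is \cite[Theorem 1.1]{FFS} with an
explicit value of the critical coupling.

\begin{theorem}\label{main}
Let $0<\nu<m$ and $B_\nu:=\{\vp\in\R^3\mid|\vp|<\nu\}$. Set
\begin{equation}\label{constants}
\mu:=\min\Big(1-\frac{\nu}{m},\,\omega_0\Big),\qquad
\rho:=\min\Big(\mu,\,\frac{m\mu^2}{12}\Big),\qquad
\lambda_c(\nu):=\frac{\rho}{2000}.
\end{equation}
If $0\le\lambda_0<\lambda_c(\nu)$, then $E(\vp)$ is a simple eigenvalue of
$H(\vp)$ for every $\vp\in B_\nu$. The eigenvalue $E(\vp)$ and its
eigenprojection $\Pi(\vp)$ are real analytic functions of $\vp\in B_\nu$,
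the latter in operator norm.
\end{theorem}

\begin{remark}
$\quad$
\begin{itemize}
\item The proof needs no infrared cutoff, Feshbach--Schur map, induction
over energy scales or diagrammatic expansion. Existence and uniqueness of
the ground state are proved along the way. Resonances are not considered.
\item The constant $\lambda_c(\nu)$ is proportional to $(m-\nu)^2$ for $\nu$
close to $m$. The numerical factors have not been optimized.
\end{itemize}
\end{remark}

\subsection{Outline of the proof}

\subsubsection{Complex momenta}
We let $\vp$ vary in the tube $U:=\{\vp\in\C^3\mid|\Re\vp\,|<\nu\}$ and write
\begin{equation}\label{split}
H(\vp)=\frac{\vp^{\,2}}{2m}+H_0(\vp)+\lambda_0H_I,\qquad
H_0(\vp):=H_f-\frac{\vp}{m}\cdot\vec P_f+\frac{\vec P_f^2}{2m}+\omega_0P_\up ,
\end{equation}
where $\vp^{\,2}=\sum_jp_j^2$. The argument $\vp$ is often omitted.

\subsubsection{The exponential ansatz}
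In Section \ref{tools} we regard vectors of $\cH$ as power series in the
creation operators, and we embed $\cH$ in a commutative Banach algebra
$\cA_1$ with a weighted $L^1$ norm. The eigenvalue equation for $e^X$ is then
a cubic equation for $X$. Apart from the term $H_0X$, it involves only the
result of applying $\vec P_f$, $P_\up$ or an annihilation operator to $X$.
In the $L^1$ norm, these quantities are bounded by a multiple of
$\|H_0X\|$, \emph{with no additional multiple of $\|X\|$}. For this reason
no spectral gap is needed, and in Section \ref{fixed} we solve the equation
by the contraction principle.

\subsubsection{Factorization and return to Fock space}
The solution provides a number $\cE$ and an identity
\[
H(\vp)-\cE=e^{X}\,(1+K)\,H_0\,e^{-X},\qquad \|K\|\le\tfrac12,
\]
in $\cA_1$. Up to a sign, $K$ is the derivative of the contraction at its
fixed point. This identity displays a \emph{left} eigenvector of $H(\vp)$,
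which is a bounded functional on $\cA_1$ depending analytically on $\vp$. A
bounded functional on $\cA_1$ is also bounded on the smaller space $\cH$, so
it is a vector of $\cH$. In Section \ref{final} we check that this vector is
the unique ground state.

\subsubsection{Origin of the method}
The exponential ansatz is that of the coupled cluster method \cite{Co},
which is also used in numerical work on electron-phonon systems
\cite{WGMC,WBJL}. Kirkwood and Thomas \cite{KT} used an exponential ansatz to
construct ground states of gapped quantum spin systems, and Datta and
Kennedy \cite{DK} recast their argument as a contraction. The work closest
in method to ours is that of Yarotsky \cite{Y1}; see also
\cite[Section 2]{Y2} and \cite{BDL}. It uses commuting nilpotent creation
operators and shows, for gapped lattice systems, that the transformed
interaction is bounded relative to the free Hamiltonian in an $\ell^1$ norm.
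We borrow these ideas. The product of photon kernels used below is the
usual Wick product. What we add is the choice of norms in which the scheme
applies to a massless field with recoil, and the argument that transfers the
result from $\cA_1$ to $\cH$. No theorem of the papers quoted so far is used
in the proof.

\section{Algebraic tools}\label{tools}

\subsection{Banach algebras of kernels}

\subsubsection{Notation}
We make $\C^2$ a commutative algebra by declaring that $\dn$ is the unit and
that $\up\cdot\up=0$. The norm
$|\alpha\dn+\beta\up|_1:=|\alpha|+|\beta|$ is submultiplicative, and each
Pauli matrix is an isometry for it.

A \emph{sequence of kernels} is a sequence $f=(f_n)_{n\ge0}$ of symmetric
measurable functions $f_n:(\uR^3)^n\to\C^2$, defined up to null sets. Such
sequences are multiplied like the power series
$\sum_n\int f_n\,b^*(\uk_1)\cdots b^*(\uk_n)$:
\begin{equation}\label{product}
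(ff')_n:=\sum_{a=0}^n
\big[f_a(\uk_1,\dots,\uk_a)\,f'_{n-a}(\uk_{a+1},\dots,\uk_n)\big]^{\rm sym},
\end{equation}
where ``sym'' is the average over all permutations of the $n$ variables.
This product is associative and commutative, with unit
$\one:=(\dn,0,0,\dots)$. We denote by $M_f$ the operator of multiplication
by $f$, and by $\langle f\rangle\in\C$ the $\dn$-component of $f_0$.

Matrices act on the values of the kernels. The operators $H_f$ and
$\vec P_f$ multiply $f_n$ by
\[
r:=|\vk_1|+\dots+|\vk_n|\qquad\text{and}\qquad\vl:=\vk_1+\dots+\vk_n ,
\]
respectively. Note that $|\vl\,|\le r$.

\subsubsection{Norms}
\begin{definition}[The spaces $\cA_1$, $\cA_2$ and $\cD$]
Let $w_1(\uk):=\min(|\vk|^{-1},|\vk|^{-2})$ and $w_2(\uk):=|\vk|^{-2}$. For
$s=1,2$, $\cA_s$ is the Banach space of sequences of kernels such that
\[
\|f\|_s:=\sum_{n\ge0}\int|f_n(\uk_1,\dots,\uk_n)|_1
\prod_{i=1}^nw_s(\uk_i)\,d\uk_i<\infty .
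\]
The Banach space $\cD\subset\cA_1$ is defined by the norm
$\|f\|_{\cD}:=\|(1+H_f+\frac12\vec P_f^2)f\|_1$.
\end{definition}

We have $\|f\|_1\le\|f\|_2$. The space $\cD$ will be the domain of the
Hamiltonian in $\cA_1$. The stronger weight $w_2$ serves only to absorb one
division by $H_0$.

We identify a vector $\phi\in\cH$, whose $n$-photon wave functions are
$\phi^{(n)}$, with the sequence of kernels $(\phi^{(n)}/\sqrt{n!})_{n\ge0}$.

\begin{lemma}\label{algebra}
The spaces $\cA_1$, $\cA_2$ and $\cD$ are commutative unital Banach algebras.
The space $\cH$ is continuously and densely embedded in $\cA_1$, and
$D\subset\cD$.
\end{lemma}

\begin{proof}
Symmetrization does not increase an $L^1$ norm with symmetric weight, so
$\|ff'\|_s\le\|f\|_s\|f'\|_s$. The same argument applies to $\cD$, because
$\vl\cdot\vl'\le rr'$ implies that
\[
1+r+r'+\tfrac12|\vl+\vl'|^2\le
\big(1+r+\tfrac12|\vl\,|^2\big)\big(1+r'+\tfrac12|\vl'|^2\big).
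\]
Next, $\int w_1^2\,d\uk=16\pi$. Two applications of the Cauchy--Schwarz
inequality give
\[
\|\phi\|_1\le\sqrt2\sum_{n\ge0}\frac{(16\pi)^{n/2}}{\sqrt{n!}}\,
\|\phi^{(n)}\|_{L^2}\le\sqrt2\,e^{8\pi}\,\|\phi\|_{\cH}.
\]
Applied to $(1+H_f+\frac12\vec P_f^2)\phi$, this bound shows that
$D\subset\cD$. Finite sequences of bounded, compactly supported kernels
belong to $\cH$ and are dense in $\cA_1$.
\end{proof}

\subsection{The Hamiltonian in terms of derivations}
For $j=1,2,3$, let $g_j(\uk):=-i|\vk|^{1/2}\epsilon_j(\uk)$ if $|\vk|\le1$,
and $g_j(\uk):=0$ otherwise. We also write $g_j$ for the sequence
$(0,g_j\dn,0,\dots)$. With the identification above, the creation operator
$b^*(g_j)$ becomes $M_{g_j}$, and the annihilation operator $b(g_j)$ becomes
\[
(b_jf)_n(\uk_1,\dots,\uk_n):=
(n+1)\int\overline{g_j(\uk)}\,f_{n+1}(\uk,\uk_1,\dots,\uk_n)\,d\uk .
\]
Hence
\begin{equation}\label{HIalg}
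H_If=\sum_{j=1}^3\sigma_j\,(g_jf+b_jf).
\end{equation}
For any sequence of kernels $f$, we set
\[
[f]_s:=\|(H_f+P_\up)f\|_s=\|H_ff\|_s+\|P_\up f\|_s .
\]

\begin{lemma}\label{deriv}
For $s=1,2$ and $j=1,2,3$, we have $\|g_j\|_s\le17$ and, if $[f]_s<\infty$,
\begin{equation}\label{basic}
\|\delta f\|_s\le[f]_s\qquad\text{for }\delta\in\{H_f,P_j,P_\up,b_j\}.
\end{equation}
For the same operators $\delta$ and for $f,f'\in\cD$,
\begin{align}
\delta(ff')&=(\delta f)f'+f(\delta f'),\label{leib}\\
\vec P_f^2(ff')&=(\vec P_f^2f)f'+f(\vec P_f^2f')+2\sum_{j}(P_jf)(P_jf').
\label{leib2}
\end{align}
\end{lemma}

\begin{proof}
First, $\|g_j\|_s\le8\pi\int_0^1t^{1/2}dt=16\pi/3<17$. The bound
\eqref{basic} is clear for $H_f$, $P_j$ and $P_\up$. For $b_j$, we use
$|g_j(\uk)|\le|\vk|\,w_s(\uk)$ and the symmetry of $f_n$:
\[
\|b_jf\|_s\le\sum_{n\ge1}n\int|\vk_1|\,|f_n|_1\prod_{i=1}^nw_s(\uk_i)\,d\uk_i
=\|H_ff\|_s .
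\]
By continuity, it suffices to check \eqref{leib} and \eqref{leib2} when $f$
and $f'$ each consist of one kernel, with $a$ and $n-a$ variables. For $H_f$,
$P_j$ and $\vec P_f^2$, the identities follow from the additivity of $r$ and
$\vl$. For $P_\up$, \eqref{leib} follows from $\up\cdot\up=0$. For $b_j$, the
integrated variable is an argument of $f$ in a fraction $a/n$ of the
permutations in \eqref{product}, and of $f'$ in the others. After
multiplication by the prefactor $n$, these two groups of terms give
$(b_jf)f'$ and $f(b_jf')$.
\end{proof}

In particular, \eqref{split} and \eqref{HIalg} define $H(\vp)$ as a bounded
operator from $\cD$ to $\cA_1$. For real $\vp$, its restriction to $D$ is the
self-adjoint operator \eqref{Hp}.

\subsection{Conjugation by an exponential}

\begin{definition}[The map $\Phi$]
For a sequence of kernels $X$ with $[X]_s<\infty$, we set
$\sigma_j^X:=M_{\one-P_\up X}\,\sigma_j\,M_{\one+P_\up X}$ and
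\begin{equation}\label{Phi}
\Phi(X):=\sum_{j=1}^3\Big(\frac{(P_jX)^2}{2m}
+\lambda_0\,\sigma_j^X(g_j+b_jX)\Big)\in\cA_s .
\end{equation}
\end{definition}

Thus $\Phi(X)$ is a continuous polynomial, of degree at most three, in the
seven elements $P_jX$, $b_jX$, $P_\up X$ of $\cA_s$. To compute its derivative
in a direction $f$ with $[f]_s<\infty$, put $u:=P_\up X$ and $v:=P_\up f$.
Since $uv=0$,
\[
\frac{d}{dt}\,\sigma_j^{X+tf}\Big|_{t=0}
=M_{\one-u}\,\sigma_jM_v-M_v\,\sigma_jM_{\one+u}=[\sigma_j^X,M_v].
\]
The derivative of $\Phi$ is therefore the linear map
\begin{equation}\label{dPhi}
\Phi'(X)f=\sum_{j=1}^3\Big(\frac{(P_jX)(P_jf)}{m}+\lambda_0\,\sigma_j^X(b_jf)
+\lambda_0\,[\sigma_j^X,M_{P_\up f}](g_j+b_jX)\Big).
\end{equation}

\begin{lemma}\label{bounds}
Let $s\in\{1,2\}$ and $[X]_s\le1$. Then
\[
\|\Phi(0)\|_s\le51\lambda_0,\qquad
\|\Phi'(X)f\|_s\le\Big(\frac{3[X]_s}{m}+444\lambda_0\Big)[f]_s .
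\]
\end{lemma}

\begin{proof}
The first bound follows from $\Phi(0)=\lambda_0\sum_j\sigma_jg_j$. By Lemma
\ref{deriv}, $\sigma_j^X$ has norm at most $4$ on $\cA_s$, and
$\|g_j+b_jX\|_s\le18$. For each $j$, the three terms in \eqref{dPhi} are thus
bounded by $m^{-1}[X]_s[f]_s$, $4\lambda_0[f]_s$ and
$2\cdot4\cdot18\,\lambda_0[f]_s$.
\end{proof}

\begin{lemma}\label{conj}
For $X,f\in\cD$,
\begin{equation}\label{conjugation}
e^{-X}\,(H_0+\lambda_0H_I)(e^Xf)=H_0f+\Phi'(X)f+M_{H_0X+\Phi(X)}\,f .
\end{equation}
\end{lemma}

\begin{proof}
The exponential series converges in $\cD$, and the operators of Lemma
\ref{deriv} are bounded from $\cD$ to $\cA_1$. Applying \eqref{leib} and
\eqref{leib2} to the powers of $X$ and summing, we find that
\[
\delta e^X=e^X\,\delta X,\qquad
\vec P_f^2e^X=e^X\Big(\vec P_f^2X+\sum_j(P_jX)^2\Big).
\]
One more application of \eqref{leib} and \eqref{leib2} gives
\begin{equation}\label{conj0}
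e^{-X}H_0(e^Xf)=H_0f+\frac1m\sum_j(P_jX)(P_jf)
+\Big(H_0X+\frac1{2m}\sum_j(P_jX)^2\Big)f .
\end{equation}
Multiplication by a sequence with values in $\C\dn$ commutes with the Pauli
matrices. Write $X=S+u$ with $u=P_\up X$. Then $e^{\pm S}$ has values in
$\C\dn$, and $e^{\pm X}=e^{\pm S}(\one\pm u)$ because $u^2=0$. It follows that
$M_{e^{-X}}\sigma_jM_{e^X}=\sigma_j^X$. For the same reason,
$[\sigma_j^X,M_f]=[\sigma_j^X,M_{P_\up f}]$. By \eqref{HIalg} and
\eqref{leib},
\begin{align*}
e^{-X}H_I(e^Xf)&=\sum_j\sigma_j^X\big(b_jf+f\,(g_j+b_jX)\big)\\
&=\sum_j\Big(\sigma_j^X(b_jf)+[\sigma_j^X,M_{P_\up f}](g_j+b_jX)
+f\,\sigma_j^X(g_j+b_jX)\Big).
\end{align*}
Multiplying by $\lambda_0$ and adding \eqref{conj0}, we obtain
\eqref{conjugation}.
\end{proof}

\section{The fixed point equation and its analyticity in $\vp$}\label{fixed}

From now on, $\mu$ and $\rho$ are given by \eqref{constants}, and
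$0\le\lambda_0<\lambda_c(\nu)$. The letter $\cB$ denotes spaces of bounded
operators. The facts on holomorphic maps that we use are listed in Appendix
\ref{holo}.

\subsection{The reduced inverse of the free Hamiltonian}
Let $\tau=0$ on the $\dn$-component of a kernel and $\tau=1$ on its
$\up$-component. For $\vp\in U$, the operator $H_0(\vp)$ multiplies by
\begin{equation}\label{symbol}
h:=r-\frac{\vp\cdot\vl}{m}+\frac{|\vl\,|^2}{2m}+\omega_0\tau,
\qquad\text{and}\qquad
\Re h\ge\mu(r+\tau)+\frac{|\vl\,|^2}{2m}.
\end{equation}
Up to null sets, $h$ vanishes exactly on the component $n=\tau=0$. Let
$R(\vp)$ multiply this component by $0$ and all the others by $1/h$. For every
sequence of kernels $f$,
\begin{equation}\label{inverse}
H_0Rf=RH_0f=f-\langle f\rangle\one,\qquad\langle H_0f\rangle=0 .
\end{equation}

\begin{lemma}\label{Rlemma}
For $\vp\in U$ and $s=1,2$,
\begin{equation}\label{Rbound}
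[R(\vp)f]_s\le\mu^{-1}\|f\|_s .
\end{equation}
The maps $\vp\mapsto\delta R(\vp)\in\cB(\cA_s)$, for
$\delta\in\{P_j,b_j,P_\up\}$, and $\vp\mapsto R(\vp)\in\cB(\cA_2,\cD)$ are
well defined and holomorphic on $U$.
\end{lemma}

\begin{proof}
The bound \eqref{Rbound} follows from \eqref{symbol}, and then $\delta R$ is
bounded by \eqref{basic}. Outside the component $n=\tau=0$, \eqref{symbol}
also gives
\[
\frac{r+\frac12|\vl\,|^2}{|h|}\le\max(\mu^{-1},m),\qquad
\frac{\mu}{|h|}\le\frac1{r+\tau}\le\prod_{i=1}^n\max(1,|\vk_i|^{-1})
=\prod_{i=1}^n\frac{w_2(\uk_i)}{w_1(\uk_i)} .
\]
Hence $R(\vp)$ is bounded from $\cA_2$ to $\cD$. Finally, for
$\vec q\in\C^3$ with $|\vec q\,|<m\mu$ and $\vp+\vec q\in U$,
\[
R(\vp+\vec q\,)=R(\vp)\sum_{N\ge0}
\Big(\frac{\vec q}{m}\cdot\vec P_f\,R(\vp)\Big)^N .
\]
The series converges in $\cB(\cA_s)$, since $|\vl\,|/|h|\le\mu^{-1}$. This
proves the holomorphy statements.
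\end{proof}

\subsection{Factorization of the Hamiltonian}

\begin{lemma}\label{factor}
There are holomorphic maps $X:U\to\cD$, $K:U\to\cB(\cA_1)$ and $\cE:U\to\C$
such that, for all $\vp\in U$, $\|K(\vp)\|\le\frac12$ and
\begin{equation}\label{factorization}
H(\vp)-\cE(\vp)=M_{e^{X(\vp)}}\,\big(1+K(\vp)\big)\,H_0(\vp)\,M_{e^{-X(\vp)}}
\qquad\text{on }\cD .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1}. We solve the equation
\begin{equation}\label{fp}
Y=F_{\vp}(Y):=-\Phi(R(\vp)Y)
\end{equation}
in the closed ball $\|Y\|_2\le\rho$ of $\cA_2$. For $Y$ in this ball and
$s=1,2$, \eqref{Rbound} gives $[RY]_s\le\rho/\mu\le1$. By Lemma \ref{bounds},
\eqref{Rbound} and \eqref{constants},
\begin{equation}\label{half}
\|\Phi'(RY)R\|_{\cB(\cA_s)}\le\frac{3\rho}{m\mu^2}+\frac{444\lambda_0}{\mu}
\le\frac14+\frac{444}{2000}<\frac12 .
\end{equation}
The map $F_{\vp}$ is a continuous polynomial on $\cA_2$, with derivative
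$-\Phi'(RY)R$. By \eqref{half} with $s=2$, it has Lipschitz constant at most
$\frac12$ on the ball. Since $\|F_{\vp}(0)\|_2\le51\lambda_0\le\rho/2$, it maps
the ball into itself. It thus has a fixed point $Y(\vp)$, and its iterates
satisfy $\|F_{\vp}^N(0)-Y(\vp)\|_2\le2^{-N}\rho$. Each iterate is holomorphic
in $\vp$, by \eqref{Phi} and Lemma \ref{Rlemma}. Hence so is their uniform
limit $Y:U\to\cA_2$.

\medskip
\noindent\textbf{Step 2}. We set
\[
X:=RY,\qquad K:=\Phi'(X)R,\qquad \cE:=\frac{\vp^{\,2}}{2m}-\langle Y\rangle .
\]
By Lemma \ref{Rlemma} and \eqref{dPhi}, these are holomorphic maps with values
in $\cD$, $\cB(\cA_1)$ and $\C$. The bound on $K$ is \eqref{half} with $s=1$.
Equations \eqref{inverse} and \eqref{fp} give
\[
H_0X+\Phi(X)=-\langle Y\rangle\one .
\]
Moreover $\Phi'(X)\one=0$, so \eqref{inverse} gives $\Phi'(X)f=KH_0f$ for
$f\in\cD$. With these two identities, \eqref{conjugation} reads
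$e^{-X}(H(\vp)-\cE)(e^Xf)=(1+K)H_0f$. This is \eqref{factorization}, because
$M_{e^X}$ is a bijection of $\cD$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

For $\vp\in U$, we define a bounded linear functional on $\cA_1$ by
\begin{equation}\label{left}
L_{\vp}(f):=\big\langle(1+K(\vp))^{-1}\big(e^{-X(\vp)}f\big)\big\rangle .
\end{equation}
It is holomorphic in $\vp$, by Lemma \ref{factor}. It is non-zero, being the
composition of $\langle\,\cdot\,\rangle$ with invertible operators. By Lemma
\ref{algebra}, its restriction to $\cH$ is bounded, non-zero and holomorphic
in $\vp$ as well. The Riesz representation theorem provides non-zero vectors
$\Psi(\vp)\in\cH$ such that
\[
\langle\Psi(\vp)\,|\,\phi\rangle=L_{\overline{\vp}}(\phi)
\qquad\text{for all }\phi\in\cH .
\]
Here $\overline{\vp}\in U$ is the complex conjugate of $\vp$. Since the Riesz
map is antilinear, $\Psi:U\to\cH$ is holomorphic.

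In the next two subsections we fix a real $\vp\in B_\nu$ and omit it from the
notation.

\subsection{The number $\cE$ is an eigenvalue}
For $\phi\in D\subset\cD$, \eqref{factorization} and \eqref{inverse} give
\[
\langle\Psi\,|\,(H-\cE)\phi\rangle=\big\langle H_0(e^{-X}\phi)\big\rangle=0 .
\]
As $H$ is self-adjoint on $D$, it follows that $\Psi\in D$ and
$H\Psi=\overline{\cE}\,\Psi$. Hence $\cE$ is real and is an eigenvalue of $H$.

\subsection{The eigenvalue is simple and lies at the bottom of the spectrum}
By Lemma \ref{algebra}, $\|\phi\|_X:=\|e^{-X}\phi\|_1$ is a norm on $\cH$, and
$\|\phi\|_X\le C\|\phi\|_{\cH}$ for some constant $C$. Let $\phi\in D$,
$f:=e^{-X}\phi$ and $t\ge0$. Since $\vp$ is real, $h\ge0$, and therefore
$\|(H_0+t)f\|_1=\|H_0f\|_1+t\|f\|_1$. Using \eqref{factorization} and
$\|K\|\le\frac12$, we obtain
\begin{equation}\label{lower}
\|(H-\cE+t)\phi\|_X=\|(H_0+t)f+KH_0f\|_1
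\ge\tfrac12\|H_0f\|_1+t\,\|\phi\|_X .
\end{equation}

If $H\phi=\cE\phi$, then \eqref{lower} with $t=0$ shows that $H_0f=0$. By
\eqref{inverse}, $f$ is a multiple of $\one$, so $\phi$ is a multiple of $e^X$.
Thus $\cE$ is a simple eigenvalue.

Now let $t>0$, and let $\phi$ belong to the spectral subspace of $H$ for the
interval $[\cE-\frac{3t}2,\cE-\frac t2]$. This subspace is contained in $D$ and
is invariant under $H-\cE+t$, which has norm at most $t/2$ on it. Applying
\eqref{lower} $N$ times, we find that
\[
t^N\|\phi\|_X\le\|(H-\cE+t)^N\phi\|_X\le C\,(t/2)^N\|\phi\|_{\cH}.
\]
Letting $N\to\infty$ gives $\phi=0$. Every real number below $\cE$ is the
midpoint of such an interval, so $H$ has no spectrum below $\cE$.

\subsection{Analyticity}
We have shown that, for $\vp\in B_\nu$, $E(\vp)=\cE(\vp)$ is a simple
eigenvalue of $H(\vp)$ with eigenvector $\Psi(\vp)$. In particular, $E$ is the
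restriction to $B_\nu$ of a holomorphic function on $U$. The eigenprojection
is given by
\[
\Pi(\vp)\phi=\frac{L_{\vp}(\phi)}{L_{\vp}(\Psi(\vp))}\,\Psi(\vp),
\qquad\phi\in\cH .
\]
The rank-one operator $\phi\mapsto L_{\vp}(\phi)\Psi(\vp)$ is holomorphic on
$U$ in the norm of $\cB(\cH)$. The denominator is holomorphic on $U$ and equals
$\|\Psi(\vp)\|_{\cH}^2>0$ on $B_\nu$. Hence $\Pi$ extends holomorphically to a
complex neighborhood of $B_\nu$, and Theorem \ref{main} is proved. \qed

\appendix

\section{Facts about holomorphic maps}\label{holo}

A map from an open subset of $\C^3$ to a complex Banach space is holomorphic
if it is locally the sum of a norm-convergent power series. We have used the
following textbook properties of such maps; see, e.g., \cite{Mu}.
\begin{itemize}
\item A bounded linear or multilinear map applied to holomorphic maps yields
a holomorphic map.
\item If $T$ is holomorphic with values in a unital Banach algebra, then so
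is $e^T$. If, in addition, $\|T\|<1$ everywhere, then so is $(1+T)^{-1}$.
\item A uniform limit of holomorphic maps is holomorphic.
\end{itemize}

\end{document}
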